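\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Shortening alvin sequences]
{Gumm terms shorten alvin sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 08B10}
\keywords{Gumm terms, alvin terms, J\'onsson terms,
congruence distributive variety}

\begin{abstract}
Lipparini proved that the Gumm level and the alvin level of a congruence
distributive variety coincide. We give a short equational proof. Two
formulas in three variables turn Gumm terms $t_0,\dots,t_n$ and alvin
terms $d_0,\dots,d_{n+2}$ into alvin terms $v_0,\dots,v_n$, and the
theorem follows at once.
\end{abstract}

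\maketitle

A variety of algebras is \emph{congruence distributive} when the
congruences of each of its members form a distributive lattice, and
\emph{congruence modular} when they form a modular lattice. By theorems
of J\'onsson \cite{J} and Gumm \cite{G1}, each of these properties can be
recognized by a finite sequence of ternary terms leading from the first
projection to the third. If J\'onsson's condition is written in its
``alvin'' form, then Gumm's condition is obtained by deleting a single
equation.

Lipparini \cite{L} discovered that, in a congruence distributive variety,
deleting this equation never allows a shorter sequence. He obtained an
analogous result for a condition of Tschantz in \cite{LT}. The proof in
\cite{L} has three stages. An induction produces Gumm terms which
contract a prescribed power of any tolerance; a suitable tolerance then
yields a congruence inclusion; and the inclusion is translated back into
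terms. A direct construction is also mentioned there, without details,
and is set aside as involving deep nesting and terms in many variables.

In this note we show that a direct construction is easy if one only tries
to remove two terms from a given alvin sequence. The argument uses no
tolerances, congruence inclusions or free algebras. The only result
assumed is J\'onsson's theorem, which supplies a sequence to start from.
We do reuse a substitution from earlier work; its sources are given after
Lemma~\ref{tail}.

We begin with the definitions, indexed as in \cite{L}. Equations between
terms are understood to hold throughout the variety $\mathcal V$ under
consideration.

\begin{definition}\label{def}
Ternary terms $t_0,\dots,t_n$ are \emph{alvin terms} for $\mathcal V$ if
\begin{align}
t_h(x,y,x)&=x &&\text{for } 0<h<n, \tag{A1}\label{a1}\\
t_0(x,y,z)&=x, \tag{A2}\label{a2}\\
t_h(x,z,z)&=t_{h+1}(x,z,z) &&\text{for even } h<n, \tag{A3}\label{a3}\\
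t_h(x,x,z)&=t_{h+1}(x,x,z) &&\text{for odd } h<n, \tag{A4}\label{a4}\\
t_n(x,y,z)&=z. \tag{A5}\label{a5}
\end{align}
\emph{Gumm terms} are defined in the same way, with \eqref{a1} required
only for $1<h<n$. According to which terms exist, $\mathcal V$ is called
\emph{$n$-alvin} or \emph{$n$-Gumm}, and the least such $n$ is its
\emph{alvin level} or its \emph{Gumm level}.
\end{definition}

Appending a copy of the projection $z$ preserves either condition. Hence
an $n$-alvin ($n$-Gumm) variety is $m$-alvin ($m$-Gumm) for all $m\geq n$.

\begin{theorem}[J\'onsson \cite{J}]\label{jon}
Every congruence distributive variety is $n$-alvin for some $n$.
\end{theorem}

In J\'onsson's own formulation the parities in \eqref{a3} and \eqref{a4}
are interchanged. One passes from either formulation to the other by
putting a copy of the projection $x$ in front of the sequence.

Here is the result to be proved.

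\begin{theorem}[Lipparini {\cite[Theorem 4]{L}}]\label{main}
Every congruence distributive variety has equal Gumm and alvin levels.
\end{theorem}

We first deal with the terms of index at least $2$, on which the two
conditions agree. For fixed $n\geq2$, call a sequence $u_2,\dots,u_n$ of
ternary terms a \emph{tail} if it satisfies \eqref{a5}, as well as
\eqref{a1}, \eqref{a3} and \eqref{a4} for $2\leq h<n$. By \eqref{a5}, the
equation $u_h(x,y,x)=x$ then holds for $h=n$, too.

\begin{lemma}\label{tail}
If $t_2,\dots,t_n$ and $u_2,\dots,u_n$ are tails, then the terms
\begin{equation}\label{sub}
u'_h(x,y,z)=t_h\bigl(x,\,u_h(x,y,y),\,u_h(x,y,z)\bigr),
\qquad 2\leq h\leq n,
\end{equation}
form a tail, and $u'_2(x,x,z)=t_2(x,x,u_2(x,x,z))$.
\end{lemma}

\begin{proof}
We have $u'_n=u_n=z$. Since $u_h(x,y,x)=x$, and in particular
$u_h(x,x,x)=x$, we get
\begin{align*}
u'_h(x,y,x)&=t_h\bigl(x,\,u_h(x,y,y),\,x\bigr)=x,\\
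u'_h(x,z,z)&=t_h\bigl(x,\,u_h(x,z,z),\,u_h(x,z,z)\bigr),\\
u'_h(x,x,z)&=t_h\bigl(x,\,x,\,u_h(x,x,z)\bigr).
\end{align*}
For even $h<n$, the right side of the second line is unchanged when $h$
is replaced by $h+1$, by \eqref{a3} for the two given tails. For odd
$h<n$ the same is true of the third line, by \eqref{a4}. The last
assertion is the third line with $h=2$.
\end{proof}

The substitution \eqref{sub} is not new. The case $u_h=t_h$ is formula
$(*)$ in \cite{L}, where it is compared with constructions in
\cite[p.~64]{G} and \cite[Section~3]{KKMM}. The version with two
sequences appears, in the language of binary terms, in
\cite[Proposition~3.2(v)(f)]{LD}. What we add is the following way of
using it, on an alvin sequence shifted by two places.

\begin{proposition}\label{short}
If $\mathcal V$ is $n$-Gumm and $(n+2)$-alvin, then $\mathcal V$ is
$n$-alvin.
\end{proposition}

\begin{proof}
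For $n\leq1$ condition \eqref{a1} is empty, so $n$-Gumm and $n$-alvin
mean the same. Let $n\geq2$, let $t_0,\dots,t_n$ be Gumm terms and let
$d_0,\dots,d_{n+2}$ be alvin terms. Write $p=t_1$, so that
\[
p(x,z,z)=x \qquad\text{and}\qquad p(x,x,z)=t_2(x,x,z).
\]

The terms $u_h=d_{h+2}$, for $2\leq h\leq n$, form a tail, and
$u_2(x,x,z)=d_3(x,x,z)$ by \eqref{a4}. Apply Lemma~\ref{tail} twice,
both times with the outer terms $t_2,\dots,t_n$. The terms $v_h=u''_h$
form a tail with
\begin{equation}\label{start}
v_2(x,x,z)=p\bigl(x,\,x,\,p(x,x,d_3(x,x,z))\bigr).
\end{equation}
Complete this tail by $v_0=x$ and
\begin{equation}\label{head}
v_1(x,y,z)=p\bigl(x,\;p(x,d_1,d_2),\;p(x,x,d_3)\bigr),
\end{equation}
where $d_i$ stands for $d_i(x,y,z)$. Three equations remain to be checked.
\begin{enumerate}
\item[(A1)] Put $z=x$. Then $d_1=d_2=d_3=x$. Since $p(x,x,x)=x$, we get
$v_1(x,y,x)=x$.
\item[(A3)] Put $y=z$. Then $d_1=x$ and $d_2=d_3$, so the last two
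arguments of the outer $p$ in \eqref{head} are equal. Hence
$v_1(x,z,z)=x=v_0(x,z,z)$.
\item[(A4)] Put $y=x$. Then $d_1=d_2$, so the middle argument of the
outer $p$ is $x$. Hence $v_1(x,x,z)=v_2(x,x,z)$, by \eqref{start}.
\end{enumerate}
Thus $v_0,\dots,v_n$ are alvin terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The alvin level $a$ exists by Theorem~\ref{jon}. Alvin terms are Gumm
terms, so the Gumm level $g$ exists and $g\leq a$. If $g<a$, then the
variety is $(a-1)$-Gumm and $(a+1)$-alvin. By Proposition~\ref{short} it
is $(a-1)$-alvin, contrary to the minimality of $a$.
\end{proof}

\begin{remark}
The cancellation $p(x,w,w)=x$, with $w$ itself a value of $p$, also
drives the tolerance induction in \cite[Theorem~5]{L}; see also
\cite[Remark~9]{L}. There it has to absorb a chain of arbitrary length.
Here it has to absorb only $d_1,d_2,d_3$, because the rest of the alvin
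sequence is carried along in the tail. This is why the single term
\eqref{head} can take the place of that induction and of the congruence
inclusion \cite[Corollary~6(1)]{L}. Those two results have further
applications to congruence modular varieties, which we do not consider.
\end{remark}

\section*{Appendix}

Nothing in this appendix is needed for Theorem~\ref{main}. The implication
(S) $\Rightarrow$ (S1) in \cite[Theorem~12]{L} extends that theorem to
sequences in which \eqref{a1} fails at several places. A recursive
version of \eqref{head} proves this extension as well. We state it in
the language of terms.

\begin{theorem}
Let $\mathcal V$ be congruence distributive, $n\geq2$ and
$H\subseteq\{2,\dots,n-1\}$. Suppose that $t_0,\dots,t_n$ satisfy
\eqref{a2}--\eqref{a5}, and satisfy \eqref{a1} for $h\in H$. Then some
terms $v_0,\dots,v_n$ satisfy \eqref{a2}--\eqref{a5}, and satisfy
\eqref{a1} for $h\in H\cup\{1\}$.
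\end{theorem}

\begin{proof}
Take alvin terms $d_0,\dots,d_m$ with $m$ odd. Write $p=t_1$ and, for a
term $r$, write $f(r)=p(x,x,r)$. Lemma~\ref{tail} holds, with the same
proof, if tails are required to satisfy \eqref{a1} only for $h\in H$,
because $u_h(x,x,x)=x$ already follows from \eqref{a3}--\eqref{a5}.
Applying it $m$ times, starting from $z,\dots,z$, we get such a tail
$v_2,\dots,v_n$ with $v_2(x,x,z)=f^m(z)$.

Let $r\equiv_i s$ mean that $r$ and $s$ become equal on putting $y=z$,
if $i$ is even, or on putting $y=x$, if $i$ is odd. Thus
$d_i\equiv_i d_{i+1}$. Define
\[
w_0=x,\qquad w_{i+1}=p\bigl(x,\,w_i,\,f^i(d_{i+1})\bigr)
\quad (0\leq i<m).
\]
We claim that $w_i(x,y,x)=x$, that $w_i\equiv_{i+1}x$, and that
$w_i\equiv_i f^i(d_i)$. The first assertion follows from $p(x,x,x)=x$ and
$d_j(x,y,x)=x$. The other two are clear for $i=0$, and if they hold for
$i$, then
\begin{align*}
w_{i+1}&\equiv_i p\bigl(x,f^i(d_i),f^i(d_i)\bigr)=x,\\
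w_{i+1}&\equiv_{i+1}p\bigl(x,x,f^i(d_{i+1})\bigr)=f^{i+1}(d_{i+1}).
\end{align*}
Since $\equiv_i$ and $\equiv_{i+2}$ coincide, the claim follows. As $m$ is
odd and $d_m=z$, we obtain $w_m(x,z,z)=x$ and
$w_m(x,x,z)=f^m(z)=v_2(x,x,z)$. Take $v_0=x$ and $v_1=w_m$.
\end{proof}

\end{document}
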